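\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\ao}{\mathring{a}}
\newcommand{\AKp}{\widetilde{\mathbb{A}}_K^{+}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Amax}{A_{\mathrm{max}}}
\newcommand{\Bmax}{B_{\mathrm{max}}^{+}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\fin}{{\varphi\textrm{-fin}}}
\newcommand{\isoc}{{\varphi\textrm{-isoc}}}
\newcommand{\Kinf}{\widehat{K_\infty}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
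\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}_\infty}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}

\title[Crystalline $(\varphi,\Gamma)$-modules: a direct proof]{A direct proof of the classification of crystalline representations by $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field, possibly ramified. T. Watanabe classified the lattices in crystalline representations of its absolute Galois group by crystalline $(\varphi,\Gamma)$-modules over $\AKp$, using the Bhatt--Scholze theorem on prismatic $F$-crystals and results of Fargues and Fontaine. We give a short proof that needs only tilting and classical results of Fontaine's theory. The main step is a growth estimate for power series on the open unit disc. We also show that triviality modulo $\mu$, one of the two defining conditions, follows from the other.
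\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Write $G_K$ for its absolute Galois group and $K_\infty$ for its $p$-cyclotomic extension, and put $\Gamma_K:=\Gal(K_\infty/K)$. J.-M. Fontaine \cite{Fon90} described all $\Zp$-representations of $G_K$ by $(\varphi,\Gamma)$-modules. For absolutely unramified $K$, L. Berger \cite{Ber04} singled out the crystalline ones by means of Wach modules. T. Watanabe \cite{Wat} treated arbitrary $K$ by working over $\AKp:=W(\cO_{\Kinf}^\flat)$, with the following notion. The symbols are explained at the end of this introduction.

\begin{definition}[Definitions \ref{def:module} and \ref{def:crystalline}]
A finite free $(\varphi,\Gamma)$-module $N$ over $\AKp$ is \emph{crystalline} when
\begin{enumerate}
\item $N/\mu$ has a basis fixed by $\Gamma_K$, and
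\item $N/[\ao]$ is generated by elements that are $\varphi$-finite and fixed by $\Gamma_K$.
\end{enumerate}
These modules form a category $\Mod_{\varphi,\Gamma}^{\mathrm{fh},\crys}(\AKp)$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{Wat}.

\begin{theorem}[Watanabe; Theorem \ref{thm:main}]\label{thm:intro}
The formula $T(N):=(N\otimes_{\AKp}W(\Cp^\flat))^{\varphi=1}$ defines an equivalence
\[
T\colon \Mod_{\varphi,\Gamma}^{\mathrm{fh},\crys}(\AKp)\xrightarrow{\ \sim\ }\Rep_{\Zp}^{\crys}(G_K)
\]
onto the category of $G_K$-stable lattices in crystalline representations.
\end{theorem}

\begin{remark}
Six versions of (2) are given in \cite{Wat}, and we prove the theorem for all of them. We find in addition that each of them implies (1). We do not address whether (1) implies (2).
\end{remark}

The proof in \cite{Wat} has three ingredients. That $T(N)$ is crystalline is deduced, following H. Du \cite{Du}, from results of Fargues and Fontaine on $\varphi$-modules \cite[\S11.1]{FF18}. Fullness comes from an argument of T. Tsuji. Essential surjectivity, which is the hard part, comes from the equivalence between crystalline lattices and prismatic $F$-crystals \cite{BS23}. The original proof of that equivalence uses Kedlaya's slope filtration theorem and the Beilinson fibre sequence. The later proofs \cite{DL,Pham} avoid the fibre sequence, but still need prisms and slope theory (in \cite{DL}, through Kisin's theory \cite{Kis06}). We use none of these results. What we assume from $p$-adic Hodge theory is listed in \S\ref{ss:facts}.

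Here is our strategy. Given $N$ satisfying (2), we iterate Frobenius to lift invariants modulo $[\ao]$ to invariants of $N\otimes\Bmax$. This shows at once that $T(N)$ is crystalline and that it determines $N$ functorially.

In the other direction, let $Y$ be a period matrix of a crystalline lattice. After a twist, $Y$ and $Y':=t^hY^{-1}$ have entries in $\Bmax$ for some $h$. Expand them in a topological basis of $\Ainf$ over $\fS=W(k)[[u]]$, where $u=[\pi^\flat]$. The coordinates $Y_i$ and $Y'_j$ are matrices of ordinary power series on the open unit disc. The key observation (Proposition \ref{prop:bounded}) is that each product $Y_iY'_j$ is $\lambda^h$ times a \emph{bounded} matrix, where $\lambda=\prod_{n\ge0}\varphi^n(E/p)$ and $E$ is the Eisenstein polynomial of $\pi$. Linear algebra over $\fS$ then gives a matrix $U$ of power series in $u^p$ with
\[
YU\in GL_d(\Ainf[1/\mu]).
\]
The columns of $YU$ are fixed by $G_K$ modulo $\mu u^p$. A trace argument descends their span to $\AKp$. The factor $\mu$ gives (1), and the factor $u^p$ gives (2).

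Several of the ideas come from earlier work. The existence of $U$ is a matrix form of Kisin's theorem that crystalline lattices have finite $E$-height \cite{Kis06}, of which we give a direct proof. The products $Y_iY'_j$ are the coordinates of a descent datum for $\fS\to\Ainf$. Bounding a descent datum is also the central step in \cite[\S3]{Ked08} and \cite[\S6]{BS23}, and Du and Liu \cite{DL} obtain such a bound from a Frobenius equation, as does Pham \cite{Pham}. These are the closest precedents of Proposition \ref{prop:bounded}. The gain here is that a tensor product over $\fS$ suffices, so that prismatic envelopes give way to power series in one variable. The congruence modulo $\mu u^p$ is known for Breuil--Kisin modules; see \cite[\S5]{GLS14} and \cite[Appendix F]{EG}. Finally, the iteration of Frobenius is Dwork's trick \cite{Kat73}, the use of $\varphi$-finite invariants is due to Du \cite{Du}, and the trace argument is Tate's \cite{Tat67}.

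\subsection*{Notation}
We mostly follow \cite{Wat}. Put $K_0:=W(k)[1/p]$, $e:=[K:K_0]$ and $H_K:=\Gal(\overline K/K_\infty)$. Let $\Cp$ be the completion of $\overline K$, with residue field $\overline k$. Its tilt $\Cp^\flat$ has the valuation $v$ induced by $v_p$, and $\fm$ is the maximal ideal of $\cO_{\Cp}^\flat$. The rings $\AKp\subseteq\Ainf:=W(\cO_{\Cp}^\flat)\subseteq W(\Cp^\flat)$ are local and carry the weak topology. The kernel of $\Ainf\to W(\overline k)$ is $W(\fm)$.

We set $\epsilon:=(1,\zeta_p,\dots)$, $\mu:=[\epsilon]-1\in W(\fm)$, $\xi:=\mu/\varphi^{-1}(\mu)$ and $t:=\log[\epsilon]$. Fix a uniformizer $\pi$ of $K$ and a system $\pi^\flat=(\pi,\pi^{1/p},\dots)$. Put $u:=[\pi^\flat]$ and $\fS:=W(k)[[u]]\subseteq\Ainf$. Let $E\in W(k)[u]$ be the minimal polynomial of $\pi$ over $K_0$, scaled so that $E(0)=p$. Both $E$ and $\xi$ generate the kernel of $\theta\colon\Ainf\to\cO_{\Cp}$. Fix $\ao\in\cO_{\Kinf}^\flat$ with $v(\ao)=pv_p(\pi)$, so that
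\[
[\ao]\Ainf=u^p\Ainf .
\]
Bases and other tuples of elements of a module are written as rows.

\section{Preliminaries}

\subsection{Classical facts}\label{ss:facts}
Let $\Amax$ be the $p$-adic completion of $\Ainf[\xi/p]$, and put $\Bmax:=\Amax[1/p]$. We use the following facts.

\begin{enumerate}
\item[(F1)] (\cite{Win83}, \cite[Theorem 3.7]{Sch12}.) The field $\Cp^\flat$ is the completed separable closure of $\Kinf^\flat$, and also of $k((\pi^\flat))$. The respective Galois groups are $H_K$ and the stabilizer $G_\pi$ of $\pi^\flat$ in $G_K$. Moreover $\Ainf^{H_K}=\AKp$.
\item[(F2)] (\cite[A.1.2]{Fon90}.) A finite free $W(\Cp^\flat)$-module with a bijective $\varphi$-semi-linear endomorphism has a basis fixed by it.
\item[(F3)] (\cite[\S5.1]{Fon94a}.) An element $x\in\Ainf$ is divisible by $\mu$ if and only if $\theta(\varphi^n(x))=0$ for all $n\ge0$.
\item[(F4)] (\cite[\S III.2]{Col98}.) The maps $\varphi$ and $\theta$ and the action of $G_K$ extend continuously to $\Bmax$, and $B_\crys^+\subseteq\Bmax\subseteq\BdR^+$. For a $p$-adic representation $V$, we have $D_\crys(V)=(V\otimes\Bmax[1/t])^{G_K}$. This $K_0$-vector space has dimension at most $\dim V$, and $\varphi$ is bijective on it.
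\item[(F5)] (\cite[\S3 and \S5.1]{Fon94b}.) Suppose that $V$ is crystalline, i.e., that $D:=D_\crys(V)$ has dimension $\dim V$. Then $D\otimes_{K_0} B_\crys=V\otimes B_\crys$, and $V\otimes\BdR^+=\Fil^0(D_K\otimes_K\BdR)$ for the Hodge filtration of the $K$-vector space $D_K:=D\otimes_{K_0}K$. If $\dim V=1$, the periods of $V$ lie in $t^sW(\overline k)[1/p]$ for some $s\in\mathbb Z$.
\end{enumerate}

\subsection{Coordinates on $\Bmax$}\label{ss:coordinates}
Put $r_0:=|\pi|$. For $r_0\le r<1$, let $\cO_r$ be the ring of power series over $K_0$ converging on $|u|\le r$. It has the multiplicative norm $|\sum a_nu^n|_r:=\max|a_n|r^n$, and $|\varphi(f)|_{r^{1/p}}=|f|_r$. We set
\[
\cO:=\bigcap_{r}\cO_r,\qquad \cK:=\Frac\cO_{r_0},\qquad \lambda:=\prod_{n\ge0}\varphi^n(E/p)\in\cO .
\]
The polynomial $\varphi^n(E)$ is Eisenstein, and its roots have absolute value $r_0^{1/p^n}$. Hence $\varphi(E)$ and $\varphi(\lambda)$ are units of $\cO_{r_0}$. Note that $\lambda(0)=1$ and $p\lambda=E\varphi(\lambda)$.

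Choose elements $b_i\in\Ainf$ ($i\in I$), one of them equal to $1$, that lift a $k$-basis of $\Ainf/(p,u)=\cO_{\Cp}/\pi$. The rings $\fS$ and $\Ainf$ are $(p,u)$-adically complete, and $p,u$ is a regular sequence in both. So every $x\in\Ainf$ is uniquely a sum $\sum x_ib_i$ with $x_i\in\fS$ tending to $0$ $(p,u)$-adically.

The ball of radius $|p|^n$ for $|\cdot|_{r_0}$ in $\fS$ is $(p,u^e)^n$. Thus the unit ball of $\Ainf[1/p]$ for the norm $\sup_i|x_i|_{r_0}$ is $\Ainf[u^e/p]=\Ainf[\xi/p]$. Completing, we get $\Bmax=B_{r_0}$, where $B_r$ denotes the Banach space
\[
B_r:=\Bigl\{\sum x_ib_i \Bigm| x_i\in\cO_r,\ |x_i|_r\to0\Bigr\}.
\]
In particular $\cO_{r_0}$ is a subring of $\Bmax$. We call the $x_i$ the \emph{coordinates} of $x$. They extend $\cK$-linearly to the subring $\cK\Bmax$ of $\BdR$, and we apply them to matrices entry by entry. Let $\ord$ be the normalized valuation of $\BdR$. Since $\theta(f)=f(\pi)$ for $f\in\cO_{r_0}$, its restriction to $\cK$ is the $E$-adic valuation, with residue field $K$.

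\begin{lemma}\label{lem:coordinates}
Let $x\in\cK\Bmax$.
\begin{enumerate}
\item We have $x\in\Ainf$ if and only if $x_i\in\fS$ for all $i$.
\item We have $\ord x=\min_i\ord x_i$.
\item Write $\varphi(b_l)=\sum_ic_{li}b_i$ with $c_{li}\in\fS$. If $x\in B_r$, then $\varphi(x)\in B_{r^{1/p}}$ and $\varphi(x)_i=\sum_lc_{li}\varphi(x_l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The norm $|\cdot|_{r_0}$ is multiplicative, so $|x_i|_{r_0}\to0$ for every $x\in\cK\Bmax$. On $\fS$ this norm defines the $(p,u)$-adic topology.

(2) Let $x\neq0$. After multiplying by an element of $\cK^\times$, we may assume that $x\in\Bmax$ and that some $x_i(\pi)$ is nonzero. The $\theta(b_i)$ are linearly independent over $k$ modulo $\pi$. Hence $|\theta(x)|=\max_i|x_i(\pi)|\neq0$.

(3) The series $\sum_l\varphi(x_l)\varphi(b_l)$ converges in $B_{r^{1/p}}$, where each $\varphi(b_l)$ has norm at most $1$.
\end{proof}

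The next lemma is well known; compare \cite{Liu10} for the element $\ft$.

\begin{lemma}\label{lem:t}\leavevmode
\begin{enumerate}
\item There is $\ft\in\varphi^{-1}(\mu)\Ainf^\times$ with $t=p\lambda\ft=\varphi(\lambda)\varphi(\ft)$. The elements $t/\mu$ and $\varphi(\xi)$ are units of $\Bmax$.
\item We have $\Ainf[1/\mu]\cap\Bmax=\Ainf$.
\item For $0\ne a\in\fm$, reduction modulo $[a]$ extends to a continuous homomorphism $\Bmax\to(\Ainf/[a])[1/p]$ commuting with $\varphi$ and $G_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\xi=Ew$ with $w\in\Ainf^\times$. Both $\xi$ and $E$ map to $p$ in $W(\overline k)$, so $w\in1+W(\fm)$ and $\varphi^n(w)\to1$. Put $\ft:=\varphi^{-1}(\mu)\prod_{n\ge0}\varphi^n(w)$. Then
\[
t=\lim_n p^{-n}\varphi^n(\mu)=\lim_n p^{-n}\varphi^{-1}(\mu)\prod_{i=0}^n\varphi^i(Ew)=p\lambda\ft .
\]
Applying $\varphi$ gives the second equality. The last assertion holds because $\varphi(\lambda)$ and $\varphi(E)$ are units.

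(2) Let $x\in\Bmax$ satisfy $\mu^nx\in\Ainf$ with $n\ge1$. Every $\theta\circ\varphi^m$ ($m\ge0$) kills $\mu^nx$, so $\mu^{n-1}x\in\Ainf$ by (F3). Now use induction.

(3) The ring $\Ainf/[a]$ is $p$-torsion free and $p$-adically complete, since $p,[a]$ is a regular sequence. The image of $u^e/p$ in $(\Ainf/[a])[1/p]$ is nilpotent, so the image of $\Ainf[u^e/p]$ is bounded.
\end{proof}

\subsection{Semi-linear representations}
We need one descent statement, which we prove by the method of \cite[\S3.2]{Tat67}.

\begin{lemma}\label{lem:descent}
Let $M$ be a finite free $\Ainf$-module with a continuous semi-linear action of $H_K$, and let $z\in\AKp\setminus p\AKp$. If $m\in M$ is fixed by $H_K$ modulo $zW(\fm)M$, then $m+zW(\fm)M$ contains an element fixed by $H_K$.
\end{lemma}
\begin{proof}
The cocycle $c(g):=z^{-1}(gm-m)$ takes values in $W(\fm)M$. It is continuous because $z$ is a unit of the topological ring $W(\Cp^\flat)$. We must show that it is a coboundary in $W(\fm)M$. By $p$-adic successive approximation, it suffices to treat a continuous cocycle $c\colon H_K\to\fm\overline M$, where $\overline M:=M/p$. By compactness, such a cocycle has values in $a^2\overline M$ for some $0\neq a\in\fm$.

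Suppose that $c$ has values in $a^n\overline M$ with $n\ge2$. Choose an open normal subgroup $H'\subseteq H_K$ with $c(H')\subseteq a^{n+2}\overline M$. By (F1), some $\alpha\in(\Cp^\flat)^{H'}$ has trace $1$ under $H_K/H'$. The same is true of its $p$-power roots, so we may assume $v(\alpha)\ge-v(a)$. Summing over representatives $\sigma$ of $H_K/H'$, put
\[
y:=\sum_\sigma\sigma(\alpha)c(\sigma)\in a^{n-1}\overline M.
\]
The cocycle relation gives $c(g)\equiv y-gy \pmod{a^{n+1}\overline M}$. Subtract this coboundary and repeat. The sum of the successive elements $y$ converges in $a\overline M$.
\end{proof}

\subsection{$(\varphi,\Gamma)$-modules}

\begin{definition}[\cite{Wat}]\label{def:module}
A \emph{$(\varphi,\Gamma)$-module over $\AKp$} consists of a finite free $\AKp$-module $N$, a continuous semi-linear action of $\Gamma_K$ on it, and a $\Gamma_K$-equivariant semi-linear map $\varphi\colon N\to N[1/\varphi(\xi)]$ whose matrix is invertible over $\AKp[1/\varphi(\xi)]$.
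\end{definition}

By (F2), $T(N)$ is a free $\Zp$-representation of $G_K$, and $T(N)\otimes W(\Cp^\flat)=N\otimes W(\Cp^\flat)$. The following is the free case of \cite[Lemma 4.26]{BMS18}.

\begin{lemma}\label{lem:comparison}
We have $T(N)\otimes\Ainf[1/\mu]=N\otimes\Ainf[1/\mu]$. Consequently $D(N):=(N\otimes\Bmax)^{G_K}$ is a subspace of $D_\crys(T(N)[1/p])$.
\end{lemma}
\begin{proof}
Let $X$ express a basis of $N$ in a basis of $T(N)$. Then $\varphi(X)=XP$ with $P$ invertible over $\AKp[1/\varphi(\xi)]$. For large $h$, the matrix $X_1:=\mu^hX$ satisfies $\varphi(X_1)=X_1P_1$, where $P_1:=\varphi(\xi)^hP$ has entries in $\Ainf$.

Work modulo $p^n$, and choose $0\neq a\in\fm$ such that $[a]X_1$ has entries in $W_n(\cO_{\Cp}^\flat)$. Since $\varphi([a^{1/p}]X_1)=[a]X_1P_1$, the element $a^{1/p}$ has the same property. Repeating this, we see that the Witt components of the entries of $X_1$ have nonnegative valuation. Thus $X$ has entries in $\Ainf[1/\mu]$. The same argument applies to the transpose of $X^{-1}$. The second assertion follows from Lemma \ref{lem:t}(1) and (F4).
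\end{proof}

\section{Crystalline $(\varphi,\Gamma)$-modules over $\AKp$}

\subsection{The $\varphi$-finite part and the $\varphi$-isocrystal part}
Let $\fq$ be the union of the ideals $[a]\AKp$ for $a\in\fm\cap\Kinf^\flat$. In this subsection $J$ is either $[\ao]\AKp$ or $\fq$. The ring $\AKp/J$ is $p$-torsion free, and it injects into $\Ainf/J\Ainf$ because $\Ainf^{H_K}=\AKp$. We can write $\xi=[a]+pw$ in $\AKp$ with $v(a)=1$ and $w$ a unit. Hence $\varphi(\xi)$ is $p$ times a unit in $\AKp/J$.

Let $N$ be a $(\varphi,\Gamma)$-module of rank $d$. By the above, $\varphi$ acts on $(N/J)[1/p]$. For $x\in N/J$, let $V^\varphi(x)$ be the $K_0$-span of $x,\varphi(x),\varphi^2(x),\dots$. We write $x\in(N/J)_\fin$ if $V^\varphi(x)$ has finite dimension, and $x\in(N/J)_\isoc$ if moreover $\varphi$ is bijective on it. For $J=\fq$ the two notions agree: we have $\varphi(\fq)=\fq$, so $\varphi$ is injective on $(N/\fq)[1/p]$.

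\begin{definition}[\cite{Wat}]\label{def:crystalline}
Consider the following conditions on $N$.
\begin{enumerate}
\item[(1)] Some basis of $N/\mu$ is a basis of $(N/\mu)^{\Gamma_K}$ over $(\AKp/\mu)^{\Gamma_K}$. Equivalently, $N/\mu$ has a basis fixed by $\Gamma_K$.
\item[(2-A)] Some basis of $N/[\ao]$ is a basis of $(N/[\ao])_\isoc^{\Gamma_K}$ over $W(k)$.
\item[(2-B)] Some basis of $N/[\ao]$ is a basis of $(N/[\ao])_\fin^{\Gamma_K}$ over $(\AKp/[\ao])_\fin^{\Gamma_K}$.
\item[(2-C)] Some basis of $N/\fq$ is a basis of $(N/\fq)_\fin^{\Gamma_K}$ over $W(k)$.
\end{enumerate}
Conditions (2-a), (2-b), (2-c) ask only that the set of invariants in (2-A), (2-B), (2-C), respectively, generate the corresponding quotient of $N$. We call $N$ \emph{crystalline} if it satisfies (1) and one of these six versions of (2).
\end{definition}

Reduction modulo $\fq$ preserves $\varphi$-finite invariants, so each of the six conditions implies (2-c). We handle all of them with the following form of Dwork's trick.

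\begin{lemma}\label{lem:dwork}
Let $x\in N[1/p]^m$ be a tuple whose image $\overline x$ in $(N/J)[1/p]^m$ is fixed by $\Gamma_K$ and satisfies $\varphi(\overline x)=\overline x\Phi$ with $\Phi\in GL_m(K_0)$. Then there is $\widetilde x\in D(N)^m$ with the same image as $x$ in $(N\otimes\Ainf/J\Ainf)[1/p]^m$. If $x$ generates $N[1/p]$, then $\widetilde x$ can be chosen to generate $N\otimes\Bmax$.
\end{lemma}
\begin{proof}
On $(N\otimes\Bmax)^m$ consider the $\varphi$-semi-linear operator $\Psi(y):=\varphi(y)\Phi^{-1}$. It commutes with $G_K$, and it multiplies denominators by at most a fixed power of $p$. For $0\ne a\in\fm$, on the other hand, $[a^{p^n}]$ is divisible by $p^{\lfloor p^nv(a)\rfloor}$ in $\Amax$. Therefore
\begin{equation}\label{eq:contract}
\Psi^n([a]y)=[a^{p^n}]\Psi^n(y)\longrightarrow0\qquad\text{for every }y.
\end{equation}
By assumption $\Psi(x)-x$ is divisible by some nonzero $[a]\in J$. So the $\Psi^n(x)$ are congruent to $x$ modulo $[a]$, and they converge to a tuple $\widetilde x$. It has the required image by Lemma \ref{lem:t}(3). For $g\in G_K$, the tuple $gx-x$ is also divisible by some $[a']\in J$. Hence $g\widetilde x-\widetilde x=\lim\Psi^n(gx-x)=0$.

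Suppose that $x$ generates $N[1/p]$. Then each $\Psi^n(x)$ generates $N\otimes\Bmax$, as $\varphi(\xi)$ is a unit of $\Bmax$. Moreover $\Psi(x)=x(1+[a]Z_0)$ for some $Z_0\in M_m(\Bmax)$. It follows that
\[
\Psi^{n+1}(x)=\Psi^n(x)\bigl(1+[a^{p^n}]Z_n\bigr),\qquad Z_{n+1}:=\Phi\varphi(Z_n)\Phi^{-1}.
\]
As in \eqref{eq:contract}, we have $[a^{p^n}]Z_n\to0$. For large $n$, then, $\widetilde x$ is $\Psi^n(x)$ times a matrix in $1+pM_m(\Amax)$, and such a matrix is invertible.
\end{proof}

\begin{lemma}\label{lem:conditions}
Suppose that $N/[\ao]$ has a basis $x_1,\dots,x_d$ fixed by $\Gamma_K$ in which $\varphi$ has matrix $P_0\in GL_d(K_0)$. Then $N$ satisfies all six versions of \textup{(2)}.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:dwork}, the image of $D(N)$ in $(N\otimes\Ainf/J\Ainf)[1/p]$ contains $(N/J)_\isoc^{\Gamma_K}$, and in particular the $x_i$. Since $\dim D(N)\le d$, this image is $\bigoplus K_0x_i$. Mapping to $W(\overline k)$ shows that $K_0\cap\AKp/J=W(k)$. Hence $(N/J)_\isoc^{\Gamma_K}=\bigoplus W(k)x_i$, which gives (2-A) and (2-C).

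For (2-B), we need that $\sum a_ix_i$ is $\varphi$-finite exactly when all the $a_i$ are. If a subspace of $(N/[\ao])[1/p]$ is finite dimensional and $\varphi$-stable, then so is the span of the coefficients of its elements, because $P_0\in GL_d(K_0)$. Conversely, if $V'\subseteq(\AKp/[\ao])[1/p]$ is finite dimensional and $\varphi$-stable, then so is $\bigoplus V'x_i$. The remaining three conditions are weaker.
\end{proof}

\subsection{Construction of the functor}

\begin{proposition}\label{prop:functor}
If $N$ satisfies \textup{(2-c)}, then $V:=T(N)[1/p]$ is crystalline, and
\begin{equation}\label{eq:recover}
N=\Bigl(\bigl(T(N)\otimes\Ainf[1/\mu]\bigr)\cap\bigl(D_\crys(V)\otimes_{K_0}\Bmax\bigr)\Bigr)^{H_K}
\end{equation}
inside $V\otimes\Bmax[1/t]$. The functor $T$ is fully faithful on such modules.
\end{proposition}
\begin{proof}
As $\AKp$ is local, $N$ has a basis whose elements reduce to $\overline x_1,\dots,\overline x_d\in(N/\fq)_\fin^{\Gamma_K}$. The space $\sum_iV^\varphi(\overline x_i)$ is finite dimensional and fixed by $\Gamma_K$, and $\varphi$ is bijective on it. Extend the $\overline x_i$ to a $K_0$-basis of this space, lift the new elements to $N[1/p]$, and apply Lemma \ref{lem:dwork}. We find that $D(N)$ generates $N\otimes\Bmax$, so that $\dim D(N)\ge d$. By Lemma \ref{lem:comparison}, $V$ is crystalline and $N\otimes\Bmax=D_\crys(V)\otimes\Bmax$.

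By Lemmas \ref{lem:comparison} and \ref{lem:t}(2), the intersection in \eqref{eq:recover} is now $N\otimes\Ainf$, whose $H_K$-invariants are $N$. The right side of \eqref{eq:recover} is functorial in $T(N)$, which gives fullness. Faithfulness follows from $N\subseteq T(N)\otimes W(\Cp^\flat)$.
\end{proof}

\subsection{The period matrix}
Let $T$ be a lattice of rank $d$ in a crystalline representation $V$. Choose a basis $\underline v$ of $T$ and a basis $\underline\delta$ of $D_\crys(V)$. Define matrices by
\[
\underline\delta=\underline vY,\qquad g(\underline v)=\underline v\rho(g),\qquad\varphi(\underline\delta)=\underline\delta\Phi .
\]
Then $\Phi\in GL_d(K_0)$, and the \emph{period matrix} $Y\in GL_d(\Bmax[1/t])$ satisfies
\[
\varphi(Y)=Y\Phi,\qquad \rho(g)g(Y)=Y\quad(g\in G_K).
\]
The goal of this subsection is the following.

\begin{theorem}\label{thm:factor}
There is a matrix $U\in GL_d(\cO_{r_0})$, whose entries are power series in $u^p$, such that $YU\in GL_d(\Ainf[1/\mu])$.
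\end{theorem}

The statement does not depend on $\underline\delta$. A Tate twist multiplies $Y$ by a power of $t=\varphi(\lambda)\varphi(\ft)$, and this does not affect the statement either. So, applying (F5) to $\det V$ and rescaling a vector of $\underline\delta$, we assume in this subsection that
\[
Y\in M_d(\Bmax),\qquad Y':=t^hY^{-1}\in M_d(\Bmax),\qquad\det Y=\gamma t^s,
\]
where $h,s\ge0$ and $\gamma\in W(\overline k)^\times$. We have
\begin{equation}\label{eq:frobY}
Y=\varphi(Y)\Phi^{-1},\qquad p^hY'=\Phi\varphi(Y').
\end{equation}
By Lemma \ref{lem:coordinates}(3), the entries of $Y$ and $Y'$ lie in $B_r$ for every $r$. In particular the coordinates $Y_i$ and $Y'_j$ lie in $M_d(\cO)$.

\begin{lemma}\label{lem:C}
There is $C\in GL_d(\cK)$ with $YC\in GL_d(\BdR^+)$.
\end{lemma}
\begin{proof}
Choose $C_0\in GL_d(K)$ such that $\underline\delta C_0$ is adapted to the Hodge filtration. By (F5), $YC_0\Delta\in GL_d(\BdR^+)$ for a diagonal matrix $\Delta$ of powers of $E$. By Hensel's lemma, the $E$-adic closure of $K_0[u]$ in $\BdR^+$ contains $K$. Take $C:=C_1\Delta$, where $C_1\in M_d(K_0[u])$ is congruent to $C_0$ modulo a large power of $E$.
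\end{proof}

\begin{proposition}\label{prop:bounded}
There is an integer $\nu$ such that $p^\nu\lambda^{-h}Y_iY'_j\in M_d(\fS)$ for all $i,j\in I$.
\end{proposition}
\begin{proof}
Put $Z_{ij}:=Y_iY'_j=(YC)_i\,(C^{-1}Y')_j$. The entries of $YC$ have order at least $0$, and those of $C^{-1}Y'=t^h(YC)^{-1}$ have order at least $h$. By Lemma \ref{lem:coordinates}(2), $E^h$ divides every $Z_{ij}$.

When we multiply the coordinates of the two equations \eqref{eq:frobY}, the matrix $\Phi$ cancels. By Lemma \ref{lem:coordinates}(3), we get
\begin{equation}\label{eq:frobZ}
p^hZ_{ij}=\sum_{l,m}c_{li}c_{mj}\,\varphi(Z_{lm}),
\end{equation}
where the sum converges for every $|\cdot|_r$. By induction on $n$, every $Z_{ij}$ is divisible by $\varphi^n(E)^h$ for all $n\ge0$. Hence $Z_{ij}=\lambda^hQ_{ij}$ with $Q_{ij}\in M_d(\cO)$. Since $p\lambda=E\varphi(\lambda)$, equation \eqref{eq:frobZ} becomes
\[
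E^hQ_{ij}=\sum_{l,m}c_{li}c_{mj}\,\varphi(Q_{lm}).
\]

Let $\beta(r)$ be the supremum of $|\cdot|_r$ over the entries of all the $Q_{ij}$. It is finite because $Y,Y'\in M_d(B_r)$. We have $c_{li}\in\fS$ and $|E|_r\ge r^e$, so the last equation gives
\[
\beta(r^{1/p})\le r^{-eh/p}\beta(r).
\]
As $\sum_{n\ge1}p^{-n}\le1$, it follows that $\beta(r_0^{1/p^n})\le r_0^{-eh}\beta(r_0)$ for all $n$. Letting $n\to\infty$, we see that all Taylor coefficients of all the $Q_{ij}$ are bounded by $r_0^{-eh}\beta(r_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Consider the $\fS$-module of column vectors
\[
\fM:=\{x\in\cO[1/\lambda]^d\mid Yx\in\Ainf^d\}.
\]

\emph{Step 1: $\fM$ is free of rank $d$.} By Proposition \ref{prop:bounded} and Lemma \ref{lem:coordinates}(1), $\fM$ contains the columns of all the matrices $p^\nu\lambda^{-h}Y'_j$. These columns span $\cK^d$, since a row vector over $\cK$ that kills every $Y'_j$ kills the invertible matrix $Y'$.

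For a square matrix $S$ with columns in $\fM$, put $f_S:=(p\lambda)^s\det S\in\cO[1/\lambda]$. By Lemma \ref{lem:t}(1),
\begin{equation}\label{eq:det}
\det(YS)=\gamma\,\ft^sf_S .
\end{equation}
Thus $f_S\in\Ainf[1/\ft]$, and $\varphi(f_S)$ lies in $\Ainf[1/\mu]\cap\Bmax=\Ainf$. Therefore $f_S\in\Ainf\cap\cK=\fS$. Fix one such matrix $S_0$ with nonzero determinant. Cramer's rule gives
\[
S_0\fS^d\subseteq\fM\subseteq f_{S_0}^{-1}S_0\fS^d ,
\]
so $\fM$ is finitely generated of rank $d$. By the definition of $\fM$, multiplication by $Y$ embeds $\fM/p$ in $(\cO_{\Cp}^\flat)^d$. Hence $\fM/p$ is free over $k[[u]]$. As $\fM$ has no $p$-torsion, it is free over $\fS$.

From now on, let the columns of $S$ be a basis of $\fM$, and put $X:=YS$ and $f:=f_S\neq0$. The module $\fM$ is stable under $x\mapsto\Phi\varphi(x)$. So there is $P\in M_d(\fS)$ with $\Phi\varphi(S)=SP$, that is, $\varphi(X)=XP$. Taking determinants, we get
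\begin{equation}\label{eq:f}
f\det P=wE^s\varphi(f),\qquad w:=p^{-s}\det\Phi=\varphi(\gamma)/\gamma\in W(k)^\times .
\end{equation}

\emph{Step 2: $f$ is not divisible by $p$, $E$ or $u$.} The same power of $p$ divides $f$ and $\varphi(f)$. By \eqref{eq:f}, the reduction $\overline P$ of $P$ modulo $p$ is therefore invertible over $k((u))$. The rows of $\overline X:=X\bmod p$ solve the system $\varphi(x)=x\overline P$, whose Jacobian is invertible. So their entries lie in the separable closure of $k((u))$. Since $\rho(g)g(X)=X$ for $g\in G_\pi$, the kernel of $\overline X$ is stable under $G_\pi$. By (F1), this kernel is defined over $k((u))$. But the columns of $\overline X$ are independent over $k((u))$, because $\fM/p$ embeds in $(\cO_{\Cp}^\flat)^d$. Hence $\det\overline X\ne0$, and $p\nmid f$ by \eqref{eq:det}.

Suppose that $E\mid f$, so that $\theta(X)$ is singular. The matrix $(YC)^{-1}X=C^{-1}S$ has entries in $\BdR^+\cap\cK$, so its image under $\theta$ has entries in $K$. Thus the kernel of $\theta(X)$ is defined over $K$. As $\fS/E=\cO_K$, there is $y\in\fS^d\setminus E\fS^d$ with $Xy\in E\Ainf^d$. Since $E$ is a unit of $\cO[1/\lambda]$, we get $Sy/E\in\fM=S\fS^d$, a contradiction.

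Suppose that $u\mid f$. Then $S(0)y=0$ for some nonzero $y\in W(k)^d$, and $x:=Sy/u$ lies in $\cO[1/\lambda]^d$. The coordinates $Y_ix=X_iy/u$ of $Yx$ have entries in $K_0[[u]]\cap u^{-1}\fS=\fS$. So $x\in\fM=S\fS^d$, again a contradiction.

\emph{Step 3: conclusion.} Since $E$ is prime and $E\nmid f$, equation \eqref{eq:f} shows that $f$ divides $\varphi(f)$ in $\fS$. Since $u\nmid f$, the quotient has constant term $\varphi(f(0))/f(0)$, so it is a unit. Since $p\nmid f$, the series $f\bmod p$ has a finite $u$-adic order $n$, and we obtain $pn=n$. Hence $f\in\fS^\times$.

It follows that $S\in GL_d(\cO[1/\lambda])$ and, by \eqref{eq:det}, that $X\in GL_d(\Ainf[1/\ft])$. The matrix $U:=\Phi\varphi(S)$ has the required properties, because $\varphi(\lambda)\in\cO_{r_0}^\times$ and $YU=\varphi(X)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{prop:existence}
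For every $T\in\Rep_{\Zp}^\crys(G_K)$ there is a $(\varphi,\Gamma)$-module $N$ over $\AKp$ with $T(N)=T$ that satisfies \textup{(1)} and all six versions of \textup{(2)}.
\end{proposition}
\begin{proof}
Take $U$ as in Theorem \ref{thm:factor}. Put $X:=YU\in GL_d(\Ainf[1/\mu])$, and let $M\subseteq T\otimes\Ainf[1/\mu]$ be the free $\Ainf$-module with basis
\[
\underline m:=\underline vX=\underline\delta U .
\]
We have $g(\underline m)=\underline mR_g$ for $g\in G_K$, and $\varphi(\underline m)=\underline mP$, where
\[
R_g=X^{-1}\rho(g)g(X)=U^{-1}g(U),\qquad P=X^{-1}\varphi(X)=U^{-1}\Phi\varphi(U).
\]
The expressions in $U$ show that both matrices are invertible over $\Bmax$. The expressions in $X$ show that $R_g$ is invertible over $\Ainf[1/\mu]$, and $P$ over $\Ainf[1/\mu\varphi(\xi)]$. By Lemma \ref{lem:t}(2),
\[
R_g\in GL_d(\Ainf),\qquad P\in GL_d(\Ainf[1/\varphi(\xi)]).
\]
Thus $G_K$ acts on $M$. The action is continuous because it is so on $M\otimes W(\Cp^\flat)=T\otimes W(\Cp^\flat)$.

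The map $\Bmax\to(\Ainf/u^p)[1/p]$ of Lemma \ref{lem:t}(3) sends $U$ to the constant matrix $U(0)\in GL_d(K_0)$. So it sends $P$ to a matrix $P_0\in GL_d(K_0)$, and it sends $R_g$ to $1$. As $\Ainf/u^p$ has no $p$-torsion, $u^p$ divides $R_g-1$ in $M_d(\Ainf)$. For $n\ge0$, the matrix $\theta(\varphi^n(U))$ lies in $GL_d(K)$ and is thus fixed by $g$. Hence $\theta(\varphi^n(R_g))=1$, while $\theta(\varphi^n(u))\neq0$. Applying (F3) to $(R_g-1)/u^p$, we obtain
\[
g(\underline m)\equiv\underline m\pmod{\mu[\ao]M}\qquad(g\in G_K).
\]

Both $\mu$ and $[\ao]$ lie in $W(\fm)$. So Lemma \ref{lem:descent} applies with $z=\mu$ and with $z=[\ao]$. It gives tuples $\underline m'$ and $\underline m''$ fixed by $H_K$ with
\[
\underline m'\equiv\underline m\pmod{\mu M},\qquad\underline m''\equiv\underline m\pmod{[\ao]M}.
\]
By Nakayama's lemma, both are bases of $M$. Both are therefore $\AKp$-bases of $N:=M^{H_K}$. The matrix of $\varphi$ in either basis is fixed by $H_K$, so it lies in $GL_d(\AKp[1/\varphi(\xi)])$. Thus $N$ is a $(\varphi,\Gamma)$-module over $\AKp$, and
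\[
T(N)=\bigl(T\otimes W(\Cp^\flat)\bigr)^{\varphi=1}=T.
\]

Finally, $N/\mu$ injects into $M/\mu$ and $N/[\ao]$ injects into $M/[\ao]$, since $\mu$ and $[\ao]$ are fixed by $H_K$. So $\underline m'$ gives a basis of $N/\mu$ fixed by $\Gamma_K$, which is condition (1). Likewise $\underline m''$ gives a basis of $N/[\ao]$ fixed by $\Gamma_K$, in which $\varphi$ has matrix $P_0$. Lemma \ref{lem:conditions} completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
For a $(\varphi,\Gamma)$-module over $\AKp$, the six versions of condition \textup{(2)} are equivalent, and they imply \textup{(1)}. The functor
\[
T\colon\Mod_{\varphi,\Gamma}^{\mathrm{fh},\crys}(\AKp)\longrightarrow\Rep_{\Zp}^\crys(G_K)
\]
is an equivalence of categories, with quasi-inverse given by the right side of \eqref{eq:recover}.
\end{theorem}
\begin{proof}
On the modules satisfying (2-c), the functor $T$ takes crystalline values and is fully faithful by Proposition \ref{prop:functor}. It is essentially surjective by Proposition \ref{prop:existence}. Now let $N$ satisfy any version of (2), and hence (2-c). By full faithfulness, $N$ is isomorphic to the module that Proposition \ref{prop:existence} attaches to $T(N)$. So $N$ satisfies (1) and every version of (2). The modules satisfying (2-c) are therefore exactly the crystalline ones.
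\end{proof}

\begin{thebibliography}{BMS18}

\bibitem[Ber04]{Ber04} L. Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem[BS23]{BS23} B. Bhatt and P. Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. \textbf{11} (2023), 507--562.

\bibitem[Col98]{Col98} P. Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations de de Rham d'un corps local}, Ann. of Math. \textbf{148} (1998), 485--571.

\bibitem[Du]{Du} H. Du, \emph{Arithmetic Breuil--Kisin--Fargues modules and comparison of integral $p$-adic Hodge theories}, preprint.

\bibitem[DL]{DL} H. Du and T. Liu, \emph{A prismatic approach to $(\varphi,\hat G)$-modules and $F$-crystals}, arXiv:2107.12240.

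\bibitem[EG]{EG} M. Emerton and T. Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, arXiv:1908.07185.

\bibitem[FF18]{FF18} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Fon90]{Fon90} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 249--309.

\bibitem[Fon94a]{Fon94a} J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[Fon94b]{Fon94b} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque \textbf{223} (1994), 113--184.

\bibitem[GLS14]{GLS14} T. Gee, T. Liu and D. Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014), 389--435.

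\bibitem[Kat73]{Kat73} N. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, Exp. 409, Lecture Notes in Math. \textbf{317}, Springer, 1973.

\bibitem[Ked08]{Ked08} K. S. Kedlaya, \emph{Slope filtrations for relative Frobenius}, Ast\'erisque \textbf{319} (2008), 259--301.

\bibitem[Kis06]{Kis06} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic Geometry and Number Theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[Liu10]{Liu10} T. Liu, \emph{A note on lattices in semi-stable representations}, Math. Ann. \textbf{346} (2010), 117--138.

\bibitem[Pha]{Pham} D. Pham, \emph{Prismatic $F$-crystals and $E$-crystalline Galois representations}, arXiv:2306.13205.

\bibitem[Sch12]{Sch12} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem[Tat67]{Tat67} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

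\bibitem[Wat]{Wat} T. Watanabe, \emph{On the $(\varphi,\Gamma)$-modules corresponding to crystalline representations}, arXiv:2405.19829.

\bibitem[Win83]{Win83} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{16} (1983), 59--89.

\end{thebibliography}
\end{document}
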